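# The local Langlands correspondence for inner forms of $\mathrm{SL}_n$ by a product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local Langlands correspondence for the inner forms of $\mathrm{SL}_n$ over any local field. The correspondence reduces to a formula for the commutator of two intertwining operators. We verify this formula in one explicit family of examples. The general case follows because two multiplication operators on a space of automorphic forms commute. The argument is the same in every characteristic. It replaces both the endoscopic argument of Hiraga and Saito and the close-fields argument of Aubert, Baum, Plymen and Solleveld.

## 1. Introduction

Let $F$ be a local field. The inner forms of $\mathrm{GL}_n(F)$ and $\mathrm{SL}_n(F)$ are indexed by the isomorphism classes of central simple algebras $\mathrm M_m(D)$ of degree $n=md$. Put
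$$G=\mathrm{GL}_m(D),\qquad G^\sharp=\ker(\mathrm{Nrd}:G\to F^\times).$$
Write the Hasse invariant of $D$ as $r/n$. Let $\chi_G$ be the character $z\mapsto z^r$ of $\boldsymbol\mu_n=Z(\mathrm{SL}_n(\mathbb C))$.

Let $W'_F$ be $W_F\times\mathrm{SL}_2(\mathbb C)$ if $F$ is non-archimedean, and $W_F$ otherwise. For a Langlands parameter $\phi^\sharp:W'_F\to\mathrm{PGL}_n(\mathbb C)$, let $C(\phi^\sharp)$ be its centralizer in $\mathrm{SL}_n(\mathbb C)$. Put $\mathcal S_{\phi^\sharp}=\pi_0C(\phi^\sharp)$, and let $\mathcal Z_{\phi^\sharp}$ be the image of $\boldsymbol\mu_n$ in this group. For a parameter $\phi:W'_F\to\mathrm{GL}_n(\mathbb C)$ relevant for $G$, let $\pi_\phi$ be the corresponding representation of $G$.

**Theorem A.** *There is a surjection*
$$(\phi^\sharp,\rho)\longmapsto\big(G^\sharp,\pi(\phi^\sharp,\rho)\big)$$
*from the conjugacy classes of pairs with $\rho\in\mathrm{Irr}(\mathcal S_{\phi^\sharp})$ onto the pairs consisting of an inner form of $\mathrm{SL}_n(F)$ and an irreducible admissible representation of it. It is two-to-one over $\mathrm{SL}_{n/2}(\mathbb H)$ and bijective over every other inner form. It has the following properties.*

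(a) *$\boldsymbol\mu_n$ acts in $\rho$ through $\chi_G$. So $G^\sharp$ and the character of $\mathcal Z_{\phi^\sharp}$ in $\rho$ determine each other.*

(b) *Let $\phi$ be a lift of $\phi^\sharp$. If $D\ne\mathbb H$, then $\pi_\phi|_{G^\sharp}\cong\bigoplus_\rho\pi(\phi^\sharp,\rho)\otimes\rho$, summed over the $\rho$ lying over $\chi_G$. If $D$ is $\mathbb C$ or $\mathbb H$, then $\pi_\phi|_{G^\sharp}=\pi(\phi^\sharp,\rho)$.*

(c) *$\pi(\phi^\sharp,\rho)$ is square-integrable if and only if the image of $\phi^\sharp$ lies in no proper parabolic subgroup.*

(d) *$\pi(\phi^\sharp,\rho)$ is tempered if and only if $\phi^\sharp(W_F)$ is bounded.*

*The construction is canonical up to twisting $\rho$ by a character of $\mathcal S_{\phi^\sharp}/\mathcal Z_{\phi^\sharp}$. For archimedean $F$, the usual Whittaker normalization makes it canonical.*

The substance of Theorem A is one identity. Each $s\in C(\phi^\sharp)$ satisfies $s\phi s^{-1}=\alpha_s\phi$ for a character $\alpha_s$. Hence there is an isomorphism $I_s:\pi_\phi\to\pi_\phi\otimes\alpha_s$, unique up to a scalar.

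**Theorem B.** *For $s,t\in C(\phi^\sharp)$, the class of $sts^{-1}t^{-1}$ lies in $\mathcal Z_{\phi^\sharp}$, and*
$$I_sI_tI_s^{-1}I_t^{-1}=\chi_G(sts^{-1}t^{-1}).$$

### Previous work

The case $n=2$ goes back to Labesse and Langlands [LL], and the split case to Gelbart and Knapp [GK] and Tadić [T]. For $p$-adic fields, Hiraga and Saito proved a form of Theorem B covering the tempered representations [HS, Lemma 12.5]. Their proof uses endoscopic transfer for inner forms and global arguments.

Aubert, Baum, Plymen and Solleveld [ABPS] proved Theorem A in general. They start from the result of Hiraga and Saito and carry it to positive characteristic by the method of close fields. This requires preservation of depth, a refined converse theorem, a comparison of Rankin–Selberg factors over close fields, and the compatibility of close fields with the Langlands and Jacquet–Langlands correspondences. I know of no other proof of the full theorem.

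### What is new

The theorems are known, and the proof is new. It takes no theorem from [HS] or [ABPS]. Theorem B is proved in three steps.

1. We compute the commutator for one explicit family of representations of division algebras (§4).
2. We place an arbitrary square-integrable representation, together with members of that family, in an automorphic representation with two self-twists. The product of the local commutators is $1$, and this determines the unknown one (§5).
3. We pass to all representations by parabolic induction (§6).

The inputs are standard theorems, listed in §2. Several are deep, and their own proofs use the trace formula and sometimes close fields. But the deep ones concern only $\mathrm{GL}_n$ and its inner forms, and none describes the operators $I_s$ or the structure of a packet. Given these inputs, we need no transfer factors, trace formula, close fields, $\varepsilon$-factors or theory of types.

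The idea of moving a local question to a convenient place by a product formula is borrowed from Prasad and Ramakrishnan [PR], who used it for signs of self-dual representations. Evaluating characters at very regular elements follows Henniart [H2], and the use of the Glauberman correspondence in this setting follows Bushnell and Henniart [BH]. The Clifford theory in §3 is the usual one, as in [GK, T, HS].

### Conventions

Uniformizers correspond to arithmetic Frobenius elements. A division algebra of degree $n$ has invariant $1/n$ if conjugation by some uniformizer induces the arithmetic Frobenius on a maximal unramified subfield. Reversing either convention inverts $\chi_G$ in Theorem B. Theorem A is unaffected, since $\rho$ can be replaced by its dual.

Characters $\alpha$ of $F^\times$ are also viewed as characters of $W'_F$ and of $G$. We write $\alpha_E=\alpha\circ N_{E/F}$. The symbol $\times$ denotes normalized parabolic induction, and $\Theta_\pi$ is the character of $\pi$.

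## 2. Results used

**(L) The correspondence for $G$** [La, LRS, HT, H3, DKV, B1, B2]. Call an $n$-dimensional parameter $\phi$ *relevant* if $d$ divides the dimension of each irreducible summand. Then $\phi\mapsto\pi_\phi$ is a bijection from the relevant parameters onto $\mathrm{Irr}(G)$, compatible with twists and central characters. Moreover:

- Irreducible parameters correspond to essentially square-integrable representations, and bounded parameters to tempered ones.
- For irreducible $\phi$, the characters of the associated representations of $G$ and $\mathrm{GL}_n(F)$ agree up to a constant sign on matching regular semisimple elements.
- Suppose $\phi=\bigoplus\phi_j$, with each $\phi_j$ bounded up to twist, in decreasing order of exponents. Then $\pi_\phi$ is the unique irreducible quotient of $\pi_{\phi_1}\times\pi_{\phi_2}\times\cdots$. This product is irreducible if the exponents are equal.

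We also use that every $\phi^\sharp$ lifts to $\mathrm{GL}_n(\mathbb C)$ [H1].

**(R) Restriction** ([H4]; see also [HV, §3]). An irreducible admissible representation of $G$ restricts to a finite direct sum of irreducible representations of $G^\sharp$. Every irreducible admissible representation of $G^\sharp$ occurs in such a restriction. For archimedean $F$ this is elementary, since $[G:Z(G)G^\sharp]\le2$.

**(W) Whittaker models** [S], [Z, Theorem 9.7]. At a finite place, a local component of a cuspidal automorphic representation of $\mathrm{GL}_n$ has a one-dimensional space of Whittaker functionals. It is a standard module, that is, fully induced from an essentially square-integrable representation.

**(BC) Cyclic base change and automorphic induction** ([AC, H5, H6] in characteristic $0$; [HL] in characteristic $p$). For a cyclic extension of global fields, both operations are defined on automorphic representations induced from unitary cuspidal ones. At every finite place they correspond to restriction and induction of parameters.

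Locally, let $E/F$ be cyclic of degree $e$ with generator $\sigma$. Let $\Pi$ be a tempered representation of $\mathrm{GL}_n(F)$, and let $\Pi_E$ have the restricted parameter. There is an operator $I_\sigma$ with $I_\sigma\Pi_E(g)=\Pi_E(\sigma g)I_\sigma$ and $I_\sigma^e=1$ that satisfies the *Shintani identity*. This says that the distribution $f\mapsto\mathrm{tr}(\Pi_E(f)I_\sigma)$ is given by the function $\Theta_\Pi(\mathcal Ng)$ wherever $\mathcal Ng=g\,\sigma(g)\cdots\sigma^{e-1}(g)$ is regular semisimple.

**(JL) The global Jacquet–Langlands correspondence** ([B3, Theorem 5.1]; [BR, Theorems 3.2 and 3.3]). Let $B$ be a central division algebra of degree $n$ over a global field, split at the archimedean places. Fix a unitary central character $\omega$.

- Each irreducible subrepresentation $\Pi'$ of $L^2(B^\times\backslash B_{\mathbb A}^\times,\omega)$ transfers to a discrete automorphic representation $\Pi$ of $\mathrm{GL}_n$. At split places $\Pi'_w\cong\Pi_w$. At the other places their characters agree up to sign on matching elements.
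- Every cuspidal $\Pi$ with central character $\omega$ that is square-integrable at the non-split places is such a transfer.
- Two irreducible subrepresentations that are isomorphic at almost all places are equal as subspaces.

**(G) Glauberman's theorem** [I, Theorem 13.6]. Let a cyclic group $S$ act on a finite group $Q$ of coprime order. Let $\lambda$ be a representation of $S\ltimes Q$ that is irreducible on $Q$. Then there is an irreducible character $\theta_\lambda$ of the centralizer $C_Q(S)$ such that, for each generator $z$ of $S$, the function $u\mapsto\mathrm{tr}\,\lambda(zu)$ on $C_Q(S)$ is a nonzero multiple of $\theta_\lambda$.

We also use class field theory, the formula for the character of a parabolically induced representation [vD], and the rationality of the standard intertwining integrals [Wa, §IV.1].

## 3. Reduction of Theorem A to Theorem B

### 3.1. Commutators of self-twists

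An *$\alpha$-intertwiner* of a representation $\pi$ is an invertible operator $I_\alpha$ with
$$I_\alpha\pi(g)=\alpha(g)\pi(g)I_\alpha .$$
For a representation $\pi$ of $G$ or of $W'_F$, let $X(\pi)$ be the group of characters of $F^\times$ that admit one. If $\pi$ is irreducible, Schur's lemma shows that
$$\kappa_\pi(\alpha,\beta)=I_\alpha I_\beta I_\alpha^{-1}I_\beta^{-1}$$
is a scalar. This is an alternating bicharacter of $X(\pi)$, and it is unchanged when $\pi$ is twisted.

**Lemma 1.** *Let $\pi$ be a finite-dimensional irreducible representation of a group $\Gamma$, admitting $\alpha$- and $\beta$-intertwiners. Let $\Gamma_0\subset\ker\alpha$ be a normal subgroup on which $\pi$ is multiplicity free. Suppose a constituent $\lambda$ of $\pi|_{\Gamma_0}$ and an element $g\in\Gamma$ satisfy $\lambda\circ\mathrm{Ad}(g)\cong\lambda\otimes\beta$. Then $\kappa_\pi(\alpha,\beta)=\alpha(g)$.*

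*Proof.* Let $V_\lambda$ be the space of $\lambda$. Both $\pi(g)^{-1}V_\lambda$ and $I_\beta^{-1}V_\lambda$ have type $\lambda\otimes\beta$, so they coincide. Thus $T=I_\beta\pi(g)^{-1}$ preserves $V_\lambda$, on which $I_\alpha$ is a scalar. Now restrict the identity $I_\alpha TI_\alpha^{-1}=\kappa_\pi(\alpha,\beta)\alpha(g)^{-1}T$ to $V_\lambda$. ∎

### 3.2. The component group

Write $\phi=\bigoplus\phi_i\otimes M_i$, with the $\phi_i$ distinct and irreducible of dimension $n_i$. Put $f=\gcd(n_i)$. On $\mathrm{Aut}(\phi)=\prod\mathrm{GL}(M_i)$ the determinant is $\delta^f$, where
$$\delta(z)=\prod\det(z_i)^{n_i/f}.$$
The exponents are coprime, so $\ker\delta$ is connected. Hence $\delta$ identifies $\pi_0(\mathrm{Aut}(\phi)\cap\mathrm{SL}_n(\mathbb C))$ with $\boldsymbol\mu_f$. The group $\boldsymbol\mu_n$ maps onto it by $z\mapsto z^{n/f}$.

Intertwiners for distinct characters are linearly independent, so $X(\phi)$ is finite. The map $s\mapsto\alpha_s$ therefore gives a central extension
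$$1\to\mathcal Z_{\phi^\sharp}=\boldsymbol\mu_f\to\mathcal S_{\phi^\sharp}\to X(\phi)\to1. \tag{1}$$
The character $\chi_G$ factors through $\mathcal Z_{\phi^\sharp}$ exactly when $d\mid f$, that is, when $\phi$ is relevant.

Every character of $\mathcal Z_{\phi^\sharp}$ is $\chi_G$ for exactly one $G$. For non-archimedean $F$ this holds because all invariants $r/n$ occur. For archimedean $F$ it holds because $f\le2$ over $\mathbb R$ and $f=1$ over $\mathbb C$.

For relevant $\phi$, define a character of $\mathrm{Aut}(\phi)$ by
$$\Delta_\phi(z)=\prod\det(z_i)^{n_ir/n}.$$
It induces $\chi_G$ on $\mathcal Z_{\phi^\sharp}$. It is multiplicative in direct sums, the rational number $r/n$ being fixed. It is also invariant under conjugation by intertwiners, since these permute summands of equal dimension. So if $s_\alpha,s_\beta$ are intertwiners of $\phi$, then
$$\kappa^D_\phi(\alpha,\beta)=\Delta_\phi(s_\alpha s_\beta s_\alpha^{-1}s_\beta^{-1})$$
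is a well-defined alternating bicharacter of $X(\phi)=X(\pi_\phi)$. Theorem B says that
$$\kappa_{\pi_\phi}=\kappa^D_\phi. \tag{2}$$
For irreducible $\phi$ the right side is $\kappa_\phi^{\,r}$. For archimedean $F$ the group $X(\phi)$ has order at most $2$, so both sides are trivial and (2) holds.

### 3.3. Proof of Theorem A, assuming (2)

*Packets.* For $\pi,\pi'\in\mathrm{Irr}(G)$, the space $\mathrm{Hom}_{G^\sharp}(\pi,\pi')$ is finite-dimensional by (R). The abelian group $G/G^\sharp$ acts continuously on it, and its eigenvectors are the isomorphisms from $\pi$ to twists of $\pi'$. So the two restrictions share a constituent only if $\pi'$ is a twist of $\pi$, and then they are isomorphic.

Two lifts of $\phi^\sharp$ differ by a twist. By (L) and (R), the set $\mathrm{Irr}(G^\sharp)$ is therefore the disjoint union, over the classes of relevant $\phi^\sharp$, of the sets of constituents of $\pi_\phi|_{G^\sharp}$.

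*The members of a packet.* Suppose $D\ne\mathbb H$, so that $G/G^\sharp=F^\times$. Put $\pi=\pi_\phi$ and $X=X(\phi)$. The action on $\mathrm{End}_{G^\sharp}(\pi)$ factors through the compact group $F^\times/F^{\times n}$, so
$$\mathrm{End}_{G^\sharp}(\pi)=\bigoplus_{\alpha\in X}\mathbb C\,I_\alpha .$$
Let $\mathbb C[\mathcal S_{\phi^\sharp}]_{\chi_G}$ be the quotient of the group algebra in which each $z\in\mathcal Z_{\phi^\sharp}$ equals $\chi_G(z)$. By (1), this algebra is also graded by $X$, with each graded piece spanned by a unit.

Write $X$ as a product of cyclic groups $\langle\alpha_i\rangle$ of orders $a_i$. After rescaling the generators, (2) shows that both algebras have the presentation
$$x_i^{a_i}=1,\qquad x_ix_j=\kappa_\pi(\alpha_i,\alpha_j)\,x_jx_i .$$
So there is a graded isomorphism $\mathbb C[\mathcal S_{\phi^\sharp}]_{\chi_G}\cong\mathrm{End}_{G^\sharp}(\pi)$, unique up to a character of $X$. For $\rho$ lying over $\chi_G$, put
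$$\pi(\phi^\sharp,\rho)=\mathrm{Hom}_{\mathcal S_{\phi^\sharp}}(\rho,\pi).$$
These are exactly the distinct constituents of $\pi|_{G^\sharp}$, and $\pi(\phi^\sharp,\rho)$ has multiplicity $\dim\rho$. The stabilizer of $\phi^\sharp$ acts trivially on $\mathrm{Irr}(\mathcal S_{\phi^\sharp})$. Together with §3.2, this gives the bijection, (a) and (b).

*Archimedean fields.* If $D=\mathbb H$, then $G=Z(G)G^\sharp$, so $\pi|_{G^\sharp}$ is irreducible. Every summand of $\phi$ is induced from $\mathbb C^\times$, so $X=\{1,\mathrm{sgn}\}$. Thus exactly two $\rho$ lie over $\chi_G$, and we send both to $\pi|_{G^\sharp}$.

If $F=\mathbb C$, then $X=1$. If $D=\mathbb R$, the only choice is the sign of $I_{\mathrm{sgn}}$. As in [ABPS], we fix it by requiring the corresponding operator on the standard module to preserve the Whittaker functional for a fixed additive character.

*Properties (c) and (d).* Twist so that $\pi$ has unitary central character. For a matrix coefficient $\xi$ and $t>0$,
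$$\int_{G/Z(G)}|\xi|^t=\int_{G/Z(G)G^\sharp}\ \int_{G^\sharp}|\xi(xg)|^t\,dx\,dg .$$
The inner integral is a locally constant function on a compact group, with values in $[0,\infty]$. Also, the constituents of $\pi|_{G^\sharp}$ are conjugate under $G$. Hence the coefficients of $\pi$ are $L^t$ modulo the centre if and only if those of any one constituent are $L^t$.

Taking $t=2$ gives (c) by (L). Taking all $t>2$ gives (d), because a lift with unitary determinant is bounded exactly when $\phi^\sharp$ is. ∎

It remains to prove (2). From now on $F$ is non-archimedean.

## 4. One family of examples

Write $C_K$ for the multiplicative group of a local field $K$, or the idele class group of a global field $K$.

**Lemma 2.** *Let $E/K$ be a cyclic extension of local or global fields, of degree $N$ and with generator $\tau$. Let $\beta$ be a character of $C_K$ with $\beta^N=1$. Then $C_E$ has a unitary character $\chi$ with $\chi\circ\tau=\chi\beta_E$.*

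*Proof.* The map $x\mapsto\tau(x)/x$ identifies the compact group $C_E/C_K$ with a closed subgroup of $C_E$. The character $\beta_E$ is trivial on $C_K$. Transport it to that subgroup and extend it to $C_E$. ∎

Let $e>1$ be a power of a prime $\ell$, and let $n=ek$. Let $F$ have uniformizer $\varpi$, residue characteristic $p$ and residue field of order $q$. In this section assume that
$$\mathrm{char}\,F=\ell\qquad\text{or}\qquad q\equiv1\pmod{e^2}. \tag{3}$$
In either case $F^\times$ has a character $\mu$ of order $e$ whose restriction to $\mathcal O_F^\times$ also has order $e$. Let $\nu$ be any unramified character of order $e$.

Let $E\subset L$ be the unramified extensions of $F$ of degrees $e$ and $n$, with arithmetic Frobenius $\sigma$. By Lemma 2, choose a unitary character $\chi$ of $E^\times$ with $\chi\circ\sigma=\chi\mu_E$. Put
$$\phi=\mathrm{Ind}_{E}^{F}(\chi)\otimes\mathrm{Sp}_k,$$
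where $\mathrm{Sp}_k$ is the irreducible $k$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$. The conjugates $\chi\mu_E^i$ of $\chi$ are distinct, so $\phi$ is irreducible. Clearly $\nu,\mu\in X(\phi)$.

**Proposition 3.** *Let $D$ have invariant $1/n$, and let $\pi$ be the representation of $D^\times$ with parameter $\phi$. Then*
$$\kappa_\pi(\nu,\mu)=\kappa_\phi(\nu,\mu)=\nu(\varpi).$$

*Proof.* For $\phi$, apply Lemma 1 with $\Gamma_0=W'_E$ and $g$ a Frobenius element. For $\pi$, we will apply it with $\Gamma_0=\mathcal O_D^\times$.

*Set-up.* Let $\zeta$ generate the group of roots of unity in $L$ of order prime to $p\ell$. Then $\mathcal O_L^\times=\langle\zeta\rangle\times U$, where $U$ is a pro-$\{p,\ell\}$ group.

We have $F(\zeta)=L$. This is clear if $\ell=p$. Otherwise put $n'=[F(\zeta):F]$. Then $(q^n-1)/(q^{n'}-1)$ is a power of $\ell$. Since $q\equiv1\pmod{\ell^2}$, this number has the same $\ell$-adic valuation as $n/n'$. So it is at most $n/n'$, which forces $n'=n$.

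Put $\theta=\chi\circ N_{L/E}$. Then $\theta\circ\sigma=\theta\mu_L$. The character $\mu_L$ has order $e$ on $U$, because the norm is onto on units and $\mu_L(\zeta)=1$. We give compact groups volume $1$.

*Step 1: a nonzero Fourier coefficient.* Let $\Pi$ be the representation of $\mathrm{GL}_n(F)$ with parameter $\phi$. Embed $L^\times$ in $\mathrm{GL}_n(F)$ by means of an $\mathcal O_F$-basis of $\mathcal O_L$. We claim that
$$\int_U\Theta_\Pi(\zeta^eu)\,\theta(u)^{-1}\,du\ne0. \tag{4}$$

The base change of $\Pi$ to $E$ is the product of the twisted Steinberg representations $(\chi\circ\sigma^j)\,\mathrm{St}_k$, for $j\in\mathbb Z/e$. Identify $E\otimes_FL$ with $L^e$ by $x\otimes y\mapsto(\sigma^i(x)y)_{i\in\mathbb Z/e}$. This gives a torus $(L^\times)^e\subset\mathrm{GL}_n(E)$ that contains $L^\times$ diagonally. On it, $\sigma$ acts by a cyclic shift and $\mathcal Nt=\prod t_i$. The $i$-th block of $t$ has eigenvalues $\sigma^j(t_i)$ for $j\equiv-i\pmod e$, and determinant $\sigma^{-i}N_{L/E}(t_i)$.

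Write $U^e$ for the product of $e$ copies of $U$, and take $t\in\zeta U^e$. The $\langle\zeta\rangle$-components of the eigenvalues of $t$ are the $n$ conjugates of $\zeta$. So the eigenvalues are distinct modulo $\varpi$, each block is elliptic, and all Weyl discriminants are units. The character of $\mathrm{St}_k$ is $(-1)^{k-1}$ on elliptic elements. The induced character formula therefore gives
$$\Theta_{\Pi_E}(t)=(-1)^{(k-1)e}\,\theta(\mathcal Nt)\sum_w\prod_i\mu_L(t_i)^{w(i)-i}, \tag{5}$$
where $w$ runs over the permutations of $\mathbb Z/e$.

Let $V$ be the finite-dimensional space of vectors in $\Pi_E$ fixed by a small principal congruence subgroup of $\mathrm{GL}_n(\mathcal O_E)$. The characters are locally constant near the compact set $\zeta U^e$. So if the subgroup is small enough, then for all $t\in\zeta U^e$,
$$\mathrm{tr}(t\mid V)=\Theta_{\Pi_E}(t),\qquad\mathrm{tr}(tI_\sigma\mid V)=\Theta_\Pi(\mathcal Nt).$$
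The second equality is the Shintani identity.

Let $V_0\subset V$ be the subspace on which $U^e$ acts by $\theta\circ\mathcal N$. It is stable under the commuting operators $\zeta$ and $I_\sigma$. Put $t=\zeta u$, multiply the two traces by $\theta(\mathcal Nu)^{-1}$, and integrate over $U^e$. In (5) only $w=1$ survives, so
$$\mathrm{tr}(\zeta\mid V_0)=\pm\theta(\zeta)^e.$$
Since $\mathcal N:U^e\to U$ is onto, $\mathrm{tr}(\zeta I_\sigma\mid V_0)$ is the integral in (4).

The eigenvalues of $I_\sigma$ are roots of unity of $\ell$-power order. Hence these two traces are algebraic integers that are congruent modulo any prime above $\ell$. The first is a root of unity, so the second is nonzero. This proves (4).

*Step 2: the division algebra.* Embed $L$ in $D$, and choose a uniformizer $\varpi_D$ with $\varpi_Dx\varpi_D^{-1}=\sigma(x)$ for $x\in L$. By (L), the inequality (4) also holds for $\Theta_\pi$. It therefore holds for the character of some irreducible constituent $\lambda$ of $\pi|_{\mathcal O_D^\times}$.

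We have $\mathcal O_D^\times=\langle\zeta\rangle\ltimes Q$, where $Q=U(1+\mathfrak p_D)$ is a pro-$\{p,\ell\}$ group. The centralizer of $\zeta$ in $Q$ is $Q\cap L^\times=U$. By coprimality, its centralizer in each finite quotient $Q/(1+\mathfrak p_D^j)$ is the image of $U$.

Recall that an irreducible finite-dimensional representation is multiplicity free on a normal subgroup with cyclic quotient. If $\lambda|_Q$ were reducible, the generator $\zeta^e$ would permute its constituents without fixed points. Then $\mathrm{tr}\,\lambda$ would vanish on $\zeta^eQ$, contrary to (4). So (G) applies, and (4) forces $\theta_\lambda=\theta|_U$. That is, for each generator $z$ of $\langle\zeta\rangle$,
$$\mathrm{tr}\,\lambda(zu)=c(z)\,\theta(u)\quad(u\in U),\qquad c(z)\ne0. \tag{6}$$

The restriction $\pi|_{\mathcal O_D^\times}$ is multiplicity free, and its constituents are conjugate under $\varpi_D$. Since $\mu\in X(\pi)$, we have $\lambda\otimes\mu\cong\lambda\circ\mathrm{Ad}(\varpi_D^i)$ for some $i$. Evaluate both characters at $\zeta u$ using (6). This gives $\theta\mu_L=\theta\circ\sigma^i=\theta\mu_L^i$ on $U$, so $i\equiv1\pmod e$. Lemma 1 now gives
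$$\kappa_\pi(\nu,\mu)=\nu(\mathrm{Nrd}\,\varpi_D^i)=\nu(\varpi).\qquad∎$$

## 5. Irreducible parameters

Let $F$ and $G$ be arbitrary again, and let $\phi$ be irreducible. We must show that $\kappa_{\pi_\phi}=\kappa_\phi^{\,r}$.

Decompose $X(\phi)$ into cyclic groups of prime-power order. Both sides are alternating bicharacters, and elements of coprime orders pair trivially. So it suffices to treat a pair $\alpha,\beta$ with $\langle\alpha\rangle\cap\langle\beta\rangle=1$ whose orders $a,b>1$ are powers of one prime $\ell$.

Put $c=\kappa_\phi(\alpha,\beta)$. We call $(F,\phi,\alpha,\beta)$ a *datum of type* $(n,a,b,c)$. The order $N$ of $c$ divides $a$ and $b$. Put $e=ab/N$, a power of $\ell$ greater than $1$.

### 5.1. The shape of the parameter

Let $K\subset E$ be the abelian extensions of $F$ cut out by $\langle\alpha^N,\beta^N\rangle$ and $\langle\alpha,\beta^N\rangle$. Then $[E:F]=e$, the extension $E/K$ is cyclic of degree $N$, and $\beta_E$ has order $N$. Let $\tau$ be the generator of $\mathrm{Gal}(E/K)$ with $\alpha(\tau)=c$.

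**Lemma 4.** *Let $\chi$ be any character of $E^\times$ with $\chi\circ\tau=\chi\beta_E$. Then*
$$\phi\cong\mathrm{Ind}_E^F\big(\chi\otimes\psi|_{W'_E}\big)$$
*for an irreducible representation $\psi$ of $W'_K$.*

Such a $\chi$ exists by Lemma 2. So $e$ divides $n$, and $\psi$ has dimension $k=n/e$.

*Proof.* Let $s$ and $t$ be $\alpha$- and $\beta$-intertwiners of $\phi$, so that $st=c\,ts$. They are semisimple, because $s^a$ and $t^b$ are scalars. The operators $s^N$ and $t^N$ commute with $s$ and $t$.

The group $W'_F$ permutes the joint eigenspaces of $s^N$ and $t^N$, multiplying the eigenvalues by $\alpha^N$ and $\beta^N$. The action is transitive because $\phi$ is irreducible. So $\phi=\mathrm{Ind}_K^FV_0$ for a joint eigenspace $V_0$. Rescale so that $s^N=t^N=1$ on $V_0$. Then $V_0$ is a module over
$$\mathcal A=\mathbb C\langle x,y\rangle/(x^N=y^N=1,\ xy=c\,yx)\cong\mathrm M_N(\mathbb C).$$

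The representation $\eta=\mathrm{Ind}_E^K\chi$ is irreducible of dimension $N$, with self-twists $\alpha_K$ and $\beta_K$. By Lemma 1 their commutator is $\alpha(\tau)=c$. After rescaling, the two intertwiners make $\eta$ the simple $\mathcal A$-module.

In both modules, $W'_K$ normalizes $\mathcal A$ through the same automorphisms. It therefore acts on $\psi=\mathrm{Hom}_{\mathcal A}(\eta,V_0)$, and
$$V_0\cong\eta\otimes\psi\cong\mathrm{Ind}_E^K(\chi\otimes\psi|_{W'_E}).$$
Finally, $\psi$ is irreducible because $\phi$ is. ∎

In this description the two self-twists come from $\chi$ alone. So we can globalize $\psi$ without having to preserve any symmetry.

### 5.2. Globalization

The next lemma is standard. We include a proof that works in every characteristic.

**Lemma 5.** *Let $S$ be a finite set of finite places of a global field $\mathbf K$. For $w\in S$, let $\psi_w$ be an irreducible $k$-dimensional parameter of $\mathbf K_w$. There is a unitary cuspidal representation $\Sigma$ of $\mathrm{GL}_k(\mathbb A_{\mathbf K})$ whose parameter at each $w\in S$ is an unramified twist of $\psi_w$.*

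*Proof.* Enlarge $S$ so that some $\psi_{w_0}$ is the parameter of a supercuspidal representation. Let $B$ be a central division algebra of degree $k$ over $\mathbf K$, split at infinity, with invariant $1/k$ at each $w\in S$. Let $z$ be a uniformizer at a finite place outside $S$, viewed as an idele.

The space $Y=B^\times z^{\mathbb Z}\backslash B_{\mathbb A}^\times$ is compact. The compact group $H=\prod_{w\in S}\mathcal O_{B_w}^\times$ meets $B^\times z^{\mathbb Z}$ trivially, so it has a free orbit on $Y$. Restriction to that orbit maps $C(Y)$ onto $C(H)$. Hence every irreducible representation of $H$ occurs in $L^2(Y)$.

So $L^2(Y)$ has an irreducible summand $\Sigma'$ with $\mathrm{Hom}_{\mathcal O_{B_w}^\times}(\pi_{\psi_w},\Sigma'_w)\ne0$ for all $w\in S$. The group $B_w^\times/\mathcal O_{B_w}^\times\cong\mathbb Z$ has an eigenvector in this space. Thus $\Sigma'_w$ is an unramified twist of $\pi_{\psi_w}$. Let $\delta_w$ be the representation of $\mathrm{GL}_k(\mathbf K_w)$ with the same parameter as $\Sigma'_w$.

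Let $\Sigma$ be the transfer of $\Sigma'$ given by (JL). For $w\in S$, expand $\Sigma_w$ in the Grothendieck group as a combination of standard modules. These all have the cuspidal support of $\Sigma_w$. On the elliptic set, the properly induced ones have character zero, and the others have linearly independent characters by (L). Since $\Theta_{\Sigma_w}=\pm\Theta_{\delta_w}$ on that set, $\delta_w$ occurs in the expansion.

It follows that $\Sigma_{w_0}$ is supercuspidal, so $\Sigma$ is cuspidal. By (W), each $\Sigma_w$ is then itself a standard module. Hence $\Sigma_w\cong\delta_w$ for all $w\in S$. ∎

### 5.3. The product formula

**The places.** Choose a global field $\mathbf F$ and a place $v$ with $\mathbf F_v=F$. Choose $j\ge1$ with $j\equiv-r\pmod n$. Choose further finite places $u_1,\dots,u_j$ whose completions satisfy (3). If $\mathrm{char}\,F=\ell$, any places will do. Otherwise take places prime to $\ell$ that split in $\mathbf F(\boldsymbol\mu_{e^2})$. Put $S=\{v,u_1,\dots,u_j\}$.

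At each $u_i$ take the parameter $\phi_{u_i}$ of §4, with the characters
$$\alpha_{u_i}=\nu^{e/a},\qquad\beta_{u_i}=\mu^{e/b}.$$
These have orders $a$ and $b$, and the cyclic groups they generate meet trivially. Their commutator is $\nu(\varpi)^{e^2/ab}=\nu(\varpi)^{e/N}$. We choose the primitive $e$-th root of unity $\nu(\varpi)$ so that this equals $c$.

We now have a datum $(\mathbf F_w,\phi_w,\alpha_w,\beta_w)$ of type $(n,a,b,c)$ at each $w\in S$, the one at $v$ being the given datum.

**The characters.** The $\alpha_w$ and $\beta_w$, for $w\in S$, are local components of idele class characters $\boldsymbol\alpha$ and $\boldsymbol\beta$ of finite order [AT, Chapter X, Theorem 5]. The places of $S$ split completely in the extension cut out by $\boldsymbol\alpha^a$ and $\boldsymbol\beta^b$. Replace $\mathbf F$ by this extension, and each $w\in S$ by one place above it. Now $\boldsymbol\alpha^a=\boldsymbol\beta^b=1$. So $\langle\boldsymbol\alpha,\boldsymbol\beta\rangle$ maps isomorphically onto $\langle\alpha_w,\beta_w\rangle$ for each $w\in S$.

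Define $\mathbf K\subset\mathbf E$ and $\tau\in\mathrm{Gal}(\mathbf E/\mathbf K)$ from $\boldsymbol\alpha$, $\boldsymbol\beta$ and $c$ as in §5.1. Each $w\in S$ has a single place above it in $\mathbf E$, and completion there gives the fields and the generator attached to the local datum. By Lemma 2, choose a unitary idele class character $\boldsymbol\chi$ of $\mathbf E$ with $\boldsymbol\chi\circ\tau=\boldsymbol\chi\boldsymbol\beta_{\mathbf E}$.

**The automorphic representation.** For each $w\in S$, apply Lemma 4 to $\phi_w$ and $\boldsymbol\chi_w$ to obtain $\psi_w$. Let $\Sigma$ be given by Lemma 5. Using (BC), put
$$\Xi=\boldsymbol\chi\otimes\mathrm{BC}_{\mathbf E/\mathbf K}(\Sigma),\qquad\Pi=\mathrm{AI}_{\mathbf K/\mathbf F}\,\mathrm{AI}_{\mathbf E/\mathbf K}(\Xi).$$
Unramified characters of $W_{\mathbf K_w}$ extend to $W_{\mathbf F_w}$. So for $w\in S$ the parameter of $\Pi_w$ is a twist of $\phi_w$. In particular it is irreducible, and so $\Pi$ is cuspidal.

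We have $\boldsymbol\alpha_{\mathbf E}=1$ and $\Xi\otimes\boldsymbol\beta_{\mathbf E}\cong\Xi\circ\tau$. Hence $\Pi$ is invariant under twisting by $\boldsymbol\alpha$ and by $\boldsymbol\beta$.

Let $\mathbf D$ be the central simple $\mathbf F$-algebra of degree $n$ with invariant $r/n$ at $v$, invariant $1/n$ at each $u_i$, and invariant $0$ elsewhere. It exists because $r+j\equiv0\pmod n$. It is a division algebra because $j\ge1$. By (JL), $\Pi$ is the transfer of an irreducible space $\Pi'$ of automorphic forms on $\mathbf D_{\mathbb A}^\times$. For $w\in S$, the component $\Pi'_w$ is a twist of $\pi_{\phi_w}$.

**The conclusion.** Consider multiplication of automorphic forms by the functions $\boldsymbol\alpha^{-1}\circ\mathrm{Nrd}$ and $\boldsymbol\beta^{-1}\circ\mathrm{Nrd}$. These operators preserve the central character, since $a$ and $b$ divide $n$. By the last assertion of (JL), they preserve the space $\Pi'$. They are $\boldsymbol\alpha$- and $\boldsymbol\beta$-intertwiners of $\Pi'$, and *they commute*.

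By Schur's lemma, each of them is a tensor product of local intertwiners, almost all of which fix the spherical vector. Therefore
$$\prod_w\kappa_{\Pi'_w}(\boldsymbol\alpha_w,\boldsymbol\beta_w)=1 .$$
We know every factor except the one at $v$.

- At an archimedean place, the characters of finite order form a cyclic group. The factor is $1$.
- At a finite place outside $S$, both intertwiners act on the line of Whittaker functionals of $\Pi_w$. Their commutator acts trivially on that line. The factor is $1$.
- At each $u_i$ the factor is $c$, by Proposition 3.

Since $c^n=1$, we conclude that $\kappa_{\pi_\phi}(\alpha,\beta)=c^{-j}=c^{\,r}$. This proves (2) for irreducible $\phi$. ∎

## 6. Reducible parameters

We prove (2) in general by induction on the number of irreducible summands of $\phi$. Fix $\alpha,\beta\in X(\phi)$.

If $A$ is a $\gamma$-intertwiner of a representation $\Lambda$ of a Levi subgroup, then
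$$(\widetilde Af)(g)=\gamma(g)^{-1}Af(g)$$
defines a $\gamma$-intertwiner of $\mathrm{Ind}_P^G\Lambda$. This construction preserves scalar commutators.

**Several orbits.** The group $\langle\alpha,\beta\rangle$ permutes the irreducible summands of $\phi$ and preserves their multiplicities. Write $\phi=\bigoplus\phi_j$, where each $\phi_j$ is the sum of the members of one orbit, each taken once. Each $\phi_j$ is bounded up to twist, because $\alpha$ and $\beta$ have finite order.

Tensor the intertwiners of the $\pi_{\phi_j}$ and induce. The resulting operators pass to the unique irreducible quotient $\pi_\phi$. So
$$\kappa_{\pi_\phi}(\alpha,\beta)=\prod_j\kappa_{\pi_{\phi_j}}(\alpha,\beta).$$
The same formula holds for $\kappa^D$, because $\Delta$ is multiplicative. We may therefore assume that there is only one $\phi_j$.

**One orbit.** Let $\mathbb Z^2$ act on the summands through $(\alpha,\beta)$. If $\phi$ is reducible, the stabilizer of a summand lies in a subgroup of prime index $h$. Both sides of (2) are unchanged when $(\alpha,\beta)$ is transformed by $\mathrm{SL}_2(\mathbb Z)$. So we may assume that this subgroup is $h\mathbb Z\times\mathbb Z$. Then
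$$\phi=\psi\oplus\psi\alpha\oplus\dots\oplus\psi\alpha^{h-1},\qquad\alpha^h,\beta\in X(\psi).$$
By induction, it suffices to prove that
$$\kappa^D_\phi(\alpha,\beta)=\kappa^D_\psi(\alpha^h,\beta),\qquad\kappa_{\pi_\phi}(\alpha,\beta)=\kappa_{\pi_\psi}(\alpha^h,\beta). \tag{7}$$

Let $s$ and $t$ be $\alpha^h$- and $\beta$-intertwiners of $\psi$. Then
$$(x_0,\dots,x_{h-1})\mapsto(x_1,\dots,x_{h-1},sx_0)\qquad\text{and}\qquad\mathrm{diag}(t,\dots,t)$$
are $\alpha$- and $\beta$-intertwiners of $\phi$. Their commutator is $\mathrm{diag}(1,\dots,1,sts^{-1}t^{-1})$. This gives the first identity in (7).

For the second identity, (L) gives $\pi_\phi=\mathrm{Ind}_P^G\Lambda$, where $\Lambda=\pi_\psi\otimes\pi_\psi\alpha\otimes\dots\otimes\pi_\psi\alpha^{h-1}$. Let $A_0$ and $B_0$ be $\alpha^h$- and $\beta$-intertwiners of $\pi_\psi$. Put $B=B_0^{\otimes h}$ and
$$A(x_0\otimes\dots\otimes x_{h-1})=x_1\otimes\dots\otimes x_{h-1}\otimes A_0x_0 .$$
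Then $AB=\kappa\,BA$, where $\kappa=\kappa_{\pi_\psi}(\alpha^h,\beta)$.

Let $w$ be the block permutation matrix that conjugates $(g_0,\dots,g_{h-1})$ to $(g_1,\dots,g_{h-1},g_0)$. For $g$ in the Levi subgroup we have $A\Lambda(g)=\alpha(g)\Lambda(wgw^{-1})A$. Put $P'=wPw^{-1}$. Then
$$(Tf)(g)=\alpha(g)^{-1}Af(w^{-1}g)$$
defines an isomorphism $T:\mathrm{Ind}_P^G\Lambda\to(\mathrm{Ind}_{P'}^G\Lambda)\otimes\alpha$.

We have $\mathrm{Nrd}(w)=(\pm1)^{\dim\psi}$. Taking determinants in $\psi\beta\cong\psi$ gives $\beta^{\dim\psi}=1$. So $\beta(w)=1$, and hence $T\widetilde B=\kappa\,\widetilde BT$.

It remains to return from $P'$ to $P$. Consider the standard intertwining integrals from $\mathrm{Ind}_{P'}^G$ to $\mathrm{Ind}_P^G$, for the unramified twists of $\Lambda$. They commute with $\widetilde B$ where they converge, because $\beta$ is trivial on unipotent elements. So their rational continuation commutes with $\widetilde B$ too. Its leading Laurent coefficient along a generic line through $\Lambda$ is a nonzero $G$-map
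$$J:\mathrm{Ind}_{P'}^G\Lambda\to\mathrm{Ind}_P^G\Lambda$$
that commutes with $\widetilde B$. Both representations are irreducible, so $J$ is invertible.

Thus $JT$ and $\widetilde B$ are $\alpha$- and $\beta$-intertwiners of $\pi_\phi$, with commutator $\kappa$. This proves (7), and with it Theorems B and A. ∎
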